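\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The Nir--Acrivos law for heat conduction across a sheared suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sphere suspended in a simple shear flow is surrounded by an unbounded region of closed streamlines. In 1976 Nir and Acrivos predicted that, because of this region, the contribution of the sphere to the effective conductivity of a dilute suspension grows like $\Pe^{1/11}$ at large P\'eclet number $\Pe$. We prove this law and identify its coefficient. For a spherical drop with viscosity ratio $\lambda>0$, the excess conductivity is asymptotic to $C_*(\lambda/(1+\lambda))^{7/11}\Pe^{1/11}$. The constant $C_*$ does not depend on the viscosity or on the conductivity of the drop. It is the value of a quadratic minimization problem for a kinetic equation with potential $-1/(6|x|^3)$. We also show that the rescaled temperature gradient converges strongly to a limit given by the minimizer. The proof uses a first integral of the flow as a trial field in a variational principle, and corrects it at distance $\Pe^{2/11}$ from the particle, where averaging along streamlines breaks down.
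\end{abstract}

\section{Introduction}

On large scales a suspension of small particles conducts heat like a homogeneous medium, and one would like to compute its effective conductivity $K$. Take the conductivity of the liquid and the radius of the particles equal to one. When the volume fraction $\phi$ is small, the standard procedure is to write
\begin{equation}\label{Eq:Dilute}
K=1+\frac{3\phi}{4\pi}\,\cE+o(\phi),
\end{equation}
where $\cE$ is the excess thermal dissipation caused by one particle in an unbounded liquid with unit temperature gradient. For a sphere of conductivity $k_*$ in a liquid at rest, $\cE=4\pi(k_*-1)/(k_*+2)$, and \eqref{Eq:Dilute} is Maxwell's formula.

Suppose now that the suspension is sheared with velocity $(y,0,0)$, and that the temperature gradient points in the $y$ direction. The temperature near a particle then solves
\[
\Pe\;u\cdot\nabla T=\dv(k\nabla T),\qquad T\sim y\ \text{ at infinity},
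\]
where $u$ is the Stokes flow around the particle and $\Pe$ is the P\'eclet number. Leal \cite{Leal} computed the correction to Maxwell's formula for small $\Pe$. The opposite regime was studied by Nir and Acrivos \cite{NA}. They observed that the closed streamlines around the sphere, described in \cite{CZM}, become isothermal for large $\Pe$. By formal asymptotics they arrived at the law
\begin{equation}\label{Eq:NA}
\cE(\Pe)\sim \mathrm{const}\cdot\Pe^{1/11},\qquad \Pe\to\infty .
\end{equation}
We know of no proof of \eqref{Eq:NA}, nor of a proof that $\cE$ is unbounded.

There is a large rigorous literature on diffusion with a strong incompressible drift. In a bounded region, the limiting problem is posed on the first integrals of the drift, see \cite{BHN,FW}. For periodic cellular flows no first integral carries the imposed gradient, and boundary layers along the separatrices produce an effective diffusivity of order $\Pe^{1/2}$, see \cite{FP,Koralov,NPR}. These results do not cover \eqref{Eq:NA}. Here the drift is unbounded, and the closed streamlines fill a region of infinite volume which becomes thinner and thinner at infinity. Moreover, the leading contribution to $\cE$ comes from points whose distance to the particle diverges with $\Pe$.

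The purpose of this paper is to prove \eqref{Eq:NA} and to identify the constant. We treat spherical drops of any positive viscosity together with the rigid sphere. We find that the dissipation concentrates in a flat sheet of radius $\Pe^{2/11}$ and thickness $\Pe^{-3/11}$. Well inside this radius, the temperature can be taken constant along streamlines. On the scale of the sheet, it is governed by a kinetic problem without parameters. In particular, the conductivity of the particle drops out of the leading term, and the viscosity ratio enters only through an explicit power. Our result concerns the one-particle problem which defines $\cE$. We do not justify the dilute expansion \eqref{Eq:Dilute} itself.

The exponent in \eqref{Eq:NA} and the mechanism behind it are due to \cite{NA}. The first integrals that we use are classical \cite{BG,CZM,THCM}. Our minimum principle is a whole-space version of those of Cherkaev and Gibiansky \cite{CG} and of Fannjiang and Papanicolaou \cite{FP}, and we prove it below. The main work lies in constructing a trial field that is accurate on all scales between $1$ and $\Pe^{2/11}$, and in an approximation lemma for the limiting problem.

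In Section \ref{S:Main} we set up the problem and state the results. Section \ref{S:Var} contains the proof of the minimum principle. In Section \ref{S:Averaging} we describe the first integrals and construct the trial field. The limit $\Pe\to\infty$ is taken in Section \ref{S:Limit}.

\section{Statement of the problem and main results}\label{S:Main}

We write $\bx=(x,y,z)$, $r=|\bx|$ and $\rho=(x^2+z^2)^{1/2}$. The particle occupies the ball $B=\{r<1\}$. Its viscosity is $\lambda$ times that of the liquid, and we set
\[
\beta=\frac{\lambda}{1+\lambda}\in(0,1].
\]
The value $\beta=1$ corresponds to a freely rotating rigid sphere. The Stokes flow, found by Taylor \cite{Taylor}, is
\begin{equation}\label{Eq:Flow}
u=\begin{cases}
(y,0,0)-A(r)\dfrac{xy}{r^2}\,\bx-\dfrac{\beta}{2r^5}(y,x,0), & r\ge1,\\[2mm]
\dfrac12(y,-x,0)+(1-\beta)\Big[\dfrac{5r^2-3}{4}(y,x,0)-xy\,\bx\Big], & r\le 1,
\end{cases}
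\end{equation}
where
\[
A(r)=\Big(1+\frac{3\beta}{2}\Big)r^{-3}-\frac{5\beta}{2}r^{-5}.
\]
The field $u$ is locally Lipschitz and divergence free. The disturbance $u'=u-(y,0,0)$ is bounded and is $O(r^{-2})$. The components $u_x,u_z$ are odd in $y$, while $u_y$ is even in $y$.

The conductivity is $k=1$ outside $B$ and $k=k_*\in(0,\infty)$ in $B$. The two phases have the same heat capacity per unit volume. Let
\[
\dot H^1=\{f\in L^6(\R^3):\nabla f\in L^2(\R^3)\}.
\]
We look for $T=y+\theta$, with $\theta\in\dot H^1$, such that
\begin{equation}\label{Eq:Heat}
\Pe\;u\cdot\nabla(y+\theta)=\dv\big(k\nabla(y+\theta)\big)
\end{equation}
in the sense of distributions on $\R^3$. The excess conductivity is
\begin{equation}\label{Eq:Excess}
\cE(\Pe)=\int_{\R^3}k|\nabla\theta|^2+(k_*-1)\int_B(1+2\partial_y\theta).
\end{equation}
This is the integral of $k|\nabla T|^2-1-2\partial_y\theta$. The last term is subtracted because it has mean zero in a suspension with prescribed mean gradient.

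We denote by $\theta_o$ and $\theta_e$ the odd and even parts of $\theta$ with respect to $y$.

\begin{proposition}\label{P:Var}
For every $\Pe>0$, equation \eqref{Eq:Heat} has a unique solution $\theta\in\dot H^1$. Moreover, $\cE(\Pe)$ is the minimum of
\[
J(f,w)=\int_{\R^3}\Big(k|\nabla f|^2+\frac{|w|^2}{k}\Big)+(k_*-1)\int_B(1+2\partial_yf)
\]
over all $f\in\dot H^1$ and $w\in L^2(\R^3;\R^3)$ such that
\begin{equation}\label{Eq:Constraint}
\Pe\;u\cdot\nabla(y+f)=\dv w.
\end{equation}
The minimum is attained at $(f,w)=(\theta_o,k\nabla\theta_e)$.
\end{proposition}

The constraint \eqref{Eq:Constraint} pushes $y+f$ towards a first integral of $u$. To see where this stops being effective, look far from the particle and close to the plane $y=0$. There $u$ is close to the divergence free field
\[
\bar u=\Big(y,-\frac{\beta x}{2\rho^5},0\Big).
\]
More precisely, \eqref{Eq:Flow} gives, for $\rho\ge2$ and $|y|\le1$,
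\begin{equation}\label{Eq:Model}
|u-\bar u|\le C|y|\rho^{-3},\qquad |u_y-\bar u_y|\le Cy^2\rho^{-4}.
\end{equation}
Here and below, constants may depend on $\beta$ and $k_*$, but not on $\Pe$.

The closed streamlines of $\bar u$ fill the region $y^2<\beta/(3\rho^3)$. Advection along this region and diffusion across it balance at the horizontal and vertical scales
\[
R=(\beta^{3/2}\Pe)^{2/11},\qquad \ell=\beta^{1/2}R^{-3/2}.
\]
These scales satisfy
\begin{equation}\label{Eq:Scales}
\Pe\,\ell^3=R,\qquad \ell R^2=\beta^{7/11}\Pe^{1/11}.
\end{equation}
We introduce the variables $(X,Y,Z)=(x/R,y/\ell,z/R)$ and $\varrho=\rho/R$. For a function $a$ of $\bx$ we write $\hat a(X,Y,Z)=a(RX,\ell Y,RZ)$, so that $\int|a|^2=\ell R^2\int|\hat a|^2$. In these variables
\begin{equation}\label{Eq:L}
\Pe\;\bar u\cdot\nabla=\ell^{-2}\cL,\qquad \cL=Y\partial_X-U_X\partial_Y,\qquad U(X,Z)=-\frac1{6\varrho^{3}},
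\end{equation}
where $U_X=\partial_XU$. The operator $\cL$ generates the motion of a particle with position $X$ and velocity $Y$ in the potential $U(\cdot,Z)$. Note that $\cL(Y^2+2U)=0$.

\begin{definition}\label{D:Limit}
Let $\cA$ be the set of pairs $(F,W)$ of functions on $\R^3$ such that
\begin{enumerate}
\item $F\in L^2_{\rm loc}$ is odd in $Y$, and $\partial_YF,\,W\in L^2(\R^3)$;
\item $\cL(Y+F)=\partial_YW$ in the sense of distributions on $\{Z\ne0\}$.
\end{enumerate}
We set
\[
\cJ(F,W)=\int_{\R^3}\big[(\partial_YF)^2+W^2\big],\qquad C_*=\inf_{\cA}\cJ .
\]
\end{definition}

No parameter of the original problem appears in this definition. Our main result is the following.

\begin{theorem}\label{T:Main}
We have $0<C_*<\infty$, and the infimum is attained at a unique pair $(F_*,W_*)$. For every $\beta\in(0,1]$ and every $k_*\in(0,\infty)$,
\[
\lim_{\Pe\to\infty}\frac{\cE(\Pe)}{\Pe^{1/11}}=C_*\,\beta^{7/11}.
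\]
In addition, as $\Pe\to\infty$,
\[
\widehat{\nabla\theta}\longrightarrow(\partial_YF_*+W_*)\,e_y\qquad\text{strongly in }L^2(\R^3).
\]
\end{theorem}

Theorem \ref{T:Main} is proved in Section \ref{S:Limit}. Together with Proposition \ref{P:Var}, it shows that $u$ has no first integral of the form $y+f$ with $f\in\dot H^1$. Thus the usual averaged problem has infinite energy, and the theorem gives the rate of divergence.

\begin{remark}
The variable $Z$ is only a parameter in Definition \ref{D:Limit}, so $C_*$ can be computed from planar problems. Let $\cL_1$ be the operator $\cL$ at $Z=1$. For $P>0$, let $m(P)$ be the minimum of $\int_{\R^2}[(\partial_YF)^2+W^2]$ over pairs with $F$ odd in $Y$ and $P\,\cL_1(Y+F)=\partial_YW$. The minimizer is unique and, since the constraint is closed, it is a Borel function of $P$. Hence we may minimize slice by slice. Rescaling $X$ by $|Z|$, and $Y$ and $F$ by $|Z|^{-3/2}$, gives
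\[
C_*=\int_{\R}|Z|^{-1/2}m\big(|Z|^{-11/2}\big)\,dZ=\frac4{11}\int_0^\infty P^{-12/11}m(P)\,dP .
\]
We do not have a closed form for this integral.
\end{remark}

\section{The variational problem}\label{S:Var}

Since $u$ is unbounded, the antisymmetry of $u\cdot\nabla$ on $\dot H^1$ needs a proof.

\begin{lemma}\label{L:Skew}
For $i=1,2$, let $g_i\in\dot H^1$ and $v_i\in L^2$ satisfy $u\cdot\nabla g_i=\dv v_i$. Then
\[
\int(v_1\cdot\nabla g_2+v_2\cdot\nabla g_1)=0 .
\]
\end{lemma}

\begin{proof}
By polarization, it suffices to show that $\int v\cdot\nabla g=0$ when $u\cdot\nabla g=\dv v$. Since $u'\in L^3$, we have $u'g\in L^2$. Also $\int gu'\cdot\nabla g=0$, because this holds for $g\in C_c^\infty$ and the integral is continuous on $\dot H^1$. Replacing $v$ by $v-u'g$, we may therefore assume that $y\partial_xg=\dv v$.

Fix $\eta\in C_c^\infty(\R)$ with $\int\eta=1$, and let $\eta^\varepsilon(x)=\varepsilon\eta(\varepsilon x)$. Put $g_\varepsilon=g-g*\eta^\varepsilon$ and $v_\varepsilon=v-v*\eta^\varepsilon$, where the convolution is in $x$ only. Then $y\partial_xg_\varepsilon=\dv v_\varepsilon$. Moreover $\|g_\varepsilon\|_2\le C\varepsilon^{-1}\|\partial_xg\|_2$, so $g_\varepsilon\in H^1(\R^3)$.

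We test the equation with $\chi(y/L)g_\varepsilon$, where $\chi\in C_c^\infty(\R)$ equals one near zero. The left side gives the integral of an $x$ derivative, which vanishes. Letting $L\to\infty$, we obtain $\int v_\varepsilon\cdot\nabla g_\varepsilon=0$. Finally, Plancherel's theorem shows that $v_\varepsilon\to v$ and $\nabla g_\varepsilon\to\nabla g$ in $L^2$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Var}]
We first find one pair satisfying \eqref{Eq:Constraint}. By \eqref{Eq:Flow},
\[
u_y=-\Big(1+\frac{3\beta}2\Big)\frac{xy^2}{r^5}+O(r^{-4}).
\]
Let $f=-\frac{2+3\beta}{6}\,y(1+r^2)^{-3/2}$. Then $u\cdot\nabla(y+f)$ is bounded and is $O(r^{-4})$, so it belongs to $L^{6/5}$. By the Sobolev inequality and duality, \eqref{Eq:Constraint} holds for some $w\in L^2$.

For $\theta=f+g$, equation \eqref{Eq:Heat} becomes
\[
\Pe\;u\cdot\nabla g-\dv(k\nabla g)=\dv\big(k\nabla f+(k-1)e_y-w\big).
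\]
The field on the right is in $L^2$. The Lax--Milgram theorem gives a solution in $H_0^1(\{r<n\})$, with $\|\nabla g\|_2$ bounded independently of $n$. A weak limit solves the equation on $\R^3$. The difference $g$ of two solutions satisfies $\Pe\,u\cdot\nabla g=\dv(k\nabla g)$, so $\int k|\nabla g|^2=0$ by Lemma \ref{L:Skew}. This proves existence and uniqueness.

The operator $u\cdot\nabla$ exchanges functions that are odd and even in $y$. Hence \eqref{Eq:Heat} splits into
\begin{equation}\label{Eq:Split}
\Pe\;u\cdot\nabla(y+\theta_o)=\dv(k\nabla\theta_e),\qquad
\Pe\;u\cdot\nabla\theta_e=\dv\big(k\nabla\theta_o+(k-1)e_y\big).
\end{equation}
The first equation says that $(\theta_o,k\nabla\theta_e)$ satisfies \eqref{Eq:Constraint}. By parity, $J(\theta_o,k\nabla\theta_e)=\cE(\Pe)$.

Let $(f,w)$ be any pair satisfying \eqref{Eq:Constraint}, and put $g=f-\theta_o$ and $v=w-k\nabla\theta_e$. Then $\Pe\,u\cdot\nabla g=\dv v$, and
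\[
J(f,w)-\cE(\Pe)=\int\Big(k|\nabla g|^2+\frac{|v|^2}k\Big)
+2\int\Big[\big(k\nabla\theta_o+(k-1)e_y\big)\cdot\nabla g+v\cdot\nabla\theta_e\Big].
\]
The last integral vanishes by Lemma \ref{L:Skew} and the second equation in \eqref{Eq:Split}. Thus $J(f,w)\ge\cE(\Pe)$.
\end{proof}

\section{The averaging problem}\label{S:Averaging}

In this section we construct a pair $(f_0,w_0)$ which satisfies \eqref{Eq:Constraint} and has energy of order $\ell R^2$. For $\rho\le R$ the function $y+f_0$ will be an exact first integral of $u$.

For $r>1$ let
\[
h(r)=1-A(r)-\beta r^{-5},\qquad \gamma(r)=\beta\int_r^\infty s^{-4}h(s)^{-1/3}\,ds,\qquad I=h(r)^{2/3}y^2-\gamma(r).
\]
We have $h(1)=0$ and $h'=3A/r>0$ for $r>1$, so $0<h<1$. The zero of $h$ at $r=1$ is simple if $\beta<1$ and double if $\beta=1$. Hence $\gamma(1)$ is finite. From \eqref{Eq:Flow},
\[
u\cdot\nabla r=\frac{xy}{r}\,h,\qquad u\cdot\nabla y^2=-xy\Big(\frac{2Ay^2}{r^2}+\frac{\beta}{r^5}\Big),
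\]
and it follows that $u\cdot\nabla I=0$. As $r\downarrow1$, $I$ tends uniformly to $-\gamma(1)<0$. Therefore $\{I\ge0\}$ lies at a positive distance from $B$. It also does not meet the plane $y=0$.

The natural candidate for the temperature is $\sgn(y)\sqrt{\max(I,0)}$. Its gradient fails to be square integrable across the separatrix $I=0$, so we modify it there. Fix $S\in C^\infty(\R)$ such that
\[
S(s)=0\ \text{ for }s\le1,\qquad S(s)=\sqrt s\ \text{ for }s\ge2,\qquad \int_0^2\big(\sqrt s-S(s)\big)\,ds=0 .
\]
Define
\[
Q=\ell\,\sgn(y)\,S(I/\ell^2)\ \text{ for }r>1,\qquad Q=0\ \text{ for }r\le1 .
\]
Then $Q$ is smooth on $\R^3$ and $u\cdot\nabla Q=0$.

Far from the particle $Q$ is close to $\ell q(Y)$, where $q(Y)=\sgn(Y)S(Y^2)$, and not to $y$. The defect
\[
d(Y)=Y-q(Y)
\]
is smooth, odd and supported in $|Y|\le\sqrt2$. The last condition on $S$ says that
\begin{equation}\label{Eq:Moment}
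\int_\R Y\,d(Y)\,dY=0 .
\end{equation}
Let $\zeta=\zeta(\varrho)$ be smooth, equal to $0$ for $\varrho\le1$ and to $1$ for $\varrho\ge2$. Our trial field and its candidate limit are
\[
f_0=Q-y+\ell\,\zeta(\varrho)d(Y),\qquad F_0=\sgn(Y)S(Y^2+2U)-Y+\zeta(\varrho)d(Y).
\]
We also set
\[
W_0=\partial_X\zeta\int_{-\infty}^YY'd(Y')\,dY'-U_X\,\zeta\,d(Y).
\]
By \eqref{Eq:Moment}, $W_0$ vanishes for $|Y|\ge\sqrt2$, and so $W_0\in L^2(\R^3)$. Since $\cL(Y^2+2U)=0$,
\begin{equation}\label{Eq:F0}
\cL(Y+F_0)=\cL(\zeta d)=\partial_YW_0 .
\end{equation}

The next lemma converts identities for $\cL$ into exact identities for $u$.

\begin{lemma}\label{L:Transfer}
Let $G$ and $V$ be smooth functions of $(X,Y,Z)$, supported in $\{|Y|\le N,\ \varrho\ge1/N\}$ for some $N$. Assume that $G$ is bounded, $V\in L^2$ and $\cL G=\partial_YV$. Define functions of $\bx$ by
\[
g=\ell\,G,\qquad v=Ve_y+\Pe\,(u-\bar u)\,g .
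\]
Then $\Pe\,u\cdot\nabla g=\dv v$, and $\hat v\to Ve_y$ in $L^2(\R^3)$ as $\Pe\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{Eq:L}, $\Pe\,\bar u\cdot\nabla g=\ell^{-1}\partial_YV=\dv(Ve_y)$. Since $u-\bar u$ is divergence free on the support of $g$, the identity follows. For large $\Pe$, \eqref{Eq:Model} and \eqref{Eq:Scales} give
\[
\Pe\,|u-\bar u|\,|g|\le C\,\Pe\,\ell^2\rho^{-3}\le CR^{-1/2}\varrho^{-3}.
\]
The function $\varrho^{-3}$ is square integrable on $\{|Y|\le N,\ \varrho\ge1/N\}$.
\end{proof}

We apply the lemma to $G=\zeta d$ and $V=W_0$, and call the resulting field $w_0$. Since $u\cdot\nabla Q=0$, the pair $(f_0,w_0)$ satisfies \eqref{Eq:Constraint}, and $\hat w_0\to W_0e_y$ in $L^2$. It remains to control $\nabla f_0$.

\begin{proposition}\label{P:Trial}
For large $\Pe$ we have $f_0\in\dot H^1$. Moreover $(F_0,W_0)\in\cA$, and
\[
\widehat{\nabla f_0}\longrightarrow\partial_YF_0\,e_y\qquad\text{in }L^2(\R^3)\text{ as }\Pe\to\infty.
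\]
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise bounds.} Write $I=y^2-\Gamma$, where $\Gamma=\gamma+(1-h^{2/3})y^2$. For $r\ge2$ we have $\gamma=\beta/(3r^3)+O(r^{-6})$ and
\begin{equation}\label{Eq:Gamma}
cr^{-3}\le\Gamma\le Cr^{-3}(1+y^2),\qquad |\nabla\Gamma|\le C(r^{-4}+r^{-3}|y|),\qquad |\partial_y\Gamma|\le Cr^{-3}|y| .
\end{equation}
Fix $r_0\ge 2$ and $M$ so large that the following hold for $r\ge r_0$. First, $\partial_yI/y\ge1$. Second, $\Gamma\le y^2/2$ whenever $|y|\ge M\rho^{-3/2}$ or $|y|\ge r_0$.

The function $S_\ell(s)=\ell S(s/\ell^2)$ vanishes for $s\le\ell^2$, and satisfies $|S_\ell'(s)|\le Cs^{-1/2}$ and $|S_\ell''(s)|\le Cs^{-3/2}$. We have
\[
Q-\ell q(Y)=\sgn(y)\big[S_\ell(y^2-\Gamma)-S_\ell(y^2)\big].
\]
This difference vanishes for $|y|\le\ell$. At points where $r\ge r_0$ and $\Gamma\le y^2/2$, the mean value theorem and \eqref{Eq:Gamma} give
\begin{equation}\label{Eq:Outer}
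\big|\nabla\big(Q-\ell q(Y)\big)\big|\le C\Big(\frac{\Gamma}{y^2}+\frac{|\nabla\Gamma|}{|y|}\Big)\le Cr^{-3}(1+y^{-2}).
\end{equation}
Note that $f_0=Q-\ell q(Y)$ if $|y|\ge2\ell$, and also if $\varrho\ge2$.

\emph{Step 2: the cylinder $\rho\le r_0$.} By \eqref{Eq:Outer}, the part $|y|\ge r_0$ of this cylinder contributes $O(1)$ to $\int|\nabla f_0|^2$. On the remaining bounded part $f_0=Q-y$, and
\[
|\nabla Q|^2\le C|\nabla I|^2I^{-1}\mathbf 1_{\{I>\ell^2\}} .
\]
Choose a nonnegative $\eta\in C_c^\infty(\{r>1\})$, independent of $\Pe$, which equals one on the intersection of that part with $\{I\ge0\}$. Then
\[
\int\eta\,\frac{|\nabla I|^2}{I}\mathbf 1_{\{I>\ell^2\}}=-\int\dv(\eta\nabla I)\,\log\max(I,\ell^2)\le C\log\frac1\ell .
\]
So the cylinder contributes $O(\log R)$, which is $o(\ell R^2)$.

\emph{Step 3: vertical lines with $\rho\ge r_0$.} We claim that
\begin{equation}\label{Eq:Column}
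\int_\R|\widehat{\nabla f_0}|^2\,dY\le C\min\Big\{\varrho^{-3/2}\log\Big(2+\frac1\varrho\Big),\ \varrho^{-5}\Big\}.
\end{equation}
Fix $N\ge2$ such that $M\rho^{-3/2}\le\ell$ for $\varrho\ge N$.

If $\varrho\ge N$, then $f_0$ vanishes for $|y|\le\ell$, and \eqref{Eq:Outer} applies for $|y|\ge\ell$. Hence
\[
\int|\nabla f_0|^2dy\le C(\rho^{-6}\ell^{-3}+\rho^{-5})\le C\ell\varrho^{-5}.
\]

If $\varrho\le N$, put $\delta=\max(M\rho^{-3/2},2\ell)$, so that $\delta\le C\rho^{-3/2}$. By \eqref{Eq:Outer}, the range $|y|\ge\delta$ contributes at most $C(\rho^{-6}\delta^{-3}+\rho^{-5})\le C\rho^{-3/2}$ to $\int|\nabla f_0|^2dy$. In the range $|y|\le\delta$, the function $f_0-Q$ has bounded gradient and contributes at most $C\delta$.

It remains to estimate $\nabla Q$ for $|y|\le\delta$. Where $I\ge0$ we have $|y|\ge\sqrt\Gamma\ge c\rho^{-3/2}$. Thus $|\nabla I|\le C|y|$ by \eqref{Eq:Gamma}, and so $|\nabla I|^2\le C\delta|\partial_yI|$. Since $I$ is increasing in $|y|$ and $I\le\delta^2$,
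\[
\int_{|y|\le\delta}|\nabla Q|^2dy\le C\delta\int_{\ell^2}^{\delta^2}\frac{ds}s\le C\rho^{-3/2}\log\Big(2+\frac1\varrho\Big).
\]
Dividing by $\ell$ completes the proof of \eqref{Eq:Column}.

The right side of \eqref{Eq:Column} is integrable over the $(X,Z)$ plane. Together with Step 2, this gives $\nabla f_0\in L^2$. Hence $f_0$ differs from an element of $\dot H^1$ by a constant, and the constant is zero because $f_0$ is odd in $y$.

\emph{Step 4: convergence.} Fix $(X,Z)\ne0$. By \eqref{Eq:Gamma} and the expansion of $\gamma$, we have $I/\ell^2\to Y^2+2U$ and $\nabla I/\ell\to2Ye_y$, uniformly for bounded $Y$. Therefore $\widehat{\nabla f_0}\to\partial_YF_0\,e_y$, uniformly for bounded $Y$. For large $L$, \eqref{Eq:Outer} gives
\[
\int_{|Y|\ge L}|\widehat{\nabla f_0}|^2dY\le C(\varrho)\big(L^{-3}+R^{-7/2}\big).
\]
So the convergence holds in $L^2(dY)$, and $\partial_YF_0$ also obeys the bound \eqref{Eq:Column}. Dominated convergence in $(X,Z)$, together with Step 2, gives convergence in $L^2(\R^3)$. Finally, $F_0$ is odd in $Y$ and satisfies \eqref{Eq:F0}, so $(F_0,W_0)\in\cA$.
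\end{proof}

\begin{remark}
Only the conductivity in the $y$ direction is claimed to diverge. For a gradient in the $z$ direction it stays bounded. Indeed, $zh^{1/3}$ is a second first integral outside $B$. Let $\chi$ be smooth, equal to $0$ near $-\gamma(1)$ and to $1$ on $[-\gamma(1)/2,\infty)$. Then $zh^{1/3}\chi(I)$, extended by zero to $B$, is a first integral of the form $z+f$ with $f\in\dot H^1$. Proposition \ref{P:Var} holds for this problem with the same proof, the roles of $\theta_o$ and $\theta_e$ being exchanged. The pair $(f,0)$ then gives a bound independent of $\Pe$.
\end{remark}

\section{Limiting behavior of the excess conductivity}\label{S:Limit}

We now prove Theorem \ref{T:Main}. In this section $\|\cdot\|$ is the $L^2$ norm in the rescaled variables. For functions that are odd in $Y$ we have Hardy's inequality
\begin{equation}\label{Eq:Hardy}
\|F/Y\|\le2\|\partial_YF\| .
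\end{equation}
It shows that $\cA$ is a closed affine subset of a Hilbert space with norm $\cJ^{1/2}$. This subset is nonempty by Proposition \ref{P:Trial}. Hence $C_*<\infty$, and there is a unique minimizer $(F_*,W_*)$. The pair $(0,0)$ is not in $\cA$, because $\cL Y=-U_X\ne0$. Therefore $C_*>0$.

To use $(F_*,W_*)$ as a trial pair, we need to approximate its difference from $(F_0,W_0)$ by functions to which Lemma \ref{L:Transfer} applies. A plain cutoff in $Y$ does not suffice, since it changes the moment $\int YG\,dY$ and so destroys the constraint.

\begin{lemma}\label{L:Density}
Let $G\in L^2_{\rm loc}$ be odd in $Y$. Assume that $\partial_YG,V\in L^2$ and that $\cL G=\partial_YV$ on $\{Z\ne0\}$. Then there are $G_n,V_n\in C_c^\infty(\{Z\ne0\})$ such that $\cL G_n=\partial_YV_n$ and $\cJ(G_n-G,V_n-V)\to0$.
\end{lemma}

\begin{proof}
Multiplication by a function of $Z$ preserves the equation. We may thus assume that $G$ and $V$ are supported in $\varepsilon\le|Z|\le1/\varepsilon$. On this set $U$ is smooth and bounded, and $\int U_X^2\,dX\le C$. Constants in this proof may depend on $\varepsilon$, $G$ and $V$.

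\emph{Step 1: cutoff in $Y$.} Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_L=\chi\big((Y^2+2U)/L^2\big)$, so that $\cL\chi_L=0$. For large $L$ we have $\chi_L=1$ for $|Y|\le L$, $\chi_L=0$ for $|Y|\ge2L$, and $|\partial_Y\chi_L|\le C/L$. Moreover
\begin{equation}\label{Eq:Cut}
\cL(\chi_LG)=\partial_Y(\chi_LV)-V\partial_Y\chi_L .
\end{equation}
Let $a(X,Z)=\int Y\chi_LG\,dY$. Integrating \eqref{Eq:Cut} in $Y$ gives $\partial_Xa=-\int V\partial_Y\chi_L\,dY$. With $\tau_L=\|V\mathbf 1_{\{|Y|\ge L\}}\|$, which tends to zero, we have
\begin{equation}\label{Eq:a}
\|\partial_Xa\|\le CL^{-1/2}\tau_L,\qquad \|a\|=o(L^{5/2}).
\end{equation}
For the second bound, split the integral defining $a$ at $|Y|=\sqrt L$, apply the Cauchy--Schwarz inequality, and use $G/Y\in L^2$.

Fix $\varphi\in C_c^\infty(-1,1)$ with $\int Y\varphi\,dY=1$, and let $\varphi_L(Y)=L^{-2}\varphi(Y/L)$. Define
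\[
\Sigma=V\partial_Y\chi_L+Y\varphi_L\,\partial_Xa,\qquad G_1=\chi_LG-a\varphi_L,\qquad
V_1=\chi_LV+U_Xa\varphi_L-\int_{-\infty}^Y\Sigma\,dY'.
\]
By \eqref{Eq:Cut}, $\cL G_1=\partial_YV_1$. Also $\int\Sigma\,dY=0$ and $\int YG_1\,dY=0$. In particular $G_1$ and $V_1$ vanish for $|Y|\ge2L$, and both belong to $L^2$.

We check that the corrections are small. By \eqref{Eq:Hardy}, $\partial_Y(\chi_LG)\to\partial_YG$ in $L^2$, and clearly $\chi_LV\to V$ in $L^2$. By \eqref{Eq:a},
\[
\|a\varphi_L'\|\le CL^{-5/2}\|a\|\to0,\qquad \Big\|\int_{-\infty}^Y\Sigma\,dY'\Big\|\le4L\|\Sigma\|\le C\tau_L\to0 .
\]
Finally, $\sup_Xa^2\le2\|a\|_{L^2(dX)}\|\partial_Xa\|_{L^2(dX)}$, so
\[
\|U_Xa\varphi_L\|^2\le CL^{-3}\|a\|\,\|\partial_Xa\|\le CL^{-1}.
\]
Thus $\cJ(G_1-G,V_1-V)\to0$ as $L\to\infty$. We now fix $L$.

\emph{Step 2: cutoff in $X$.} Let $\omega_N=\omega(X/N)$, where $\omega\in C_c^\infty(\R)$ equals one near zero. Put
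\[
G_2=\omega_NG_1,\qquad V_2=\omega_NV_1+\partial_X\omega_N\int_{-\infty}^YY'G_1\,dY'.
\]
Then $\cL G_2=\partial_YV_2$. Since $\int YG_1\,dY=0$, both functions have compact support in $\{Z\ne0\}$. Moreover $\cJ(G_2-G_1,V_2-V_1)\to0$ as $N\to\infty$. We now fix $N$.

\emph{Step 3: smoothing.} This is Friedrichs' commutator argument. Let $\eta_t$ be a standard even mollifier on $\R$, supported in $[-t,t]$. A superscript $t$ denotes convolution with $\eta_t(X)\eta_t(Y)\eta_t(Z)$. Since $\eta_t$ is even, the kernel
\[
\kappa_t=\eta_t'(X)\,\eta_t(Z)\int_{-\infty}^YY'\eta_t(Y')\,dY'
\]
is smooth and compactly supported, and $\|\kappa_t\|_{L^1}\le Ct$. We have
\[
Y\partial_XG_2^t-(Y\partial_XG_2)^t=\partial_Y(G_2*\kappa_t).
\]
As $U_X$ does not depend on $Y$, it follows that $\cL G_2^t=\partial_YV_3$, where
\[
V_3=V_2^t+G_2*\kappa_t+(U_XG_2)^t-U_XG_2^t .
\]
For small $t$, the functions $G_2^t$ and $V_3$ belong to $C_c^\infty(\{Z\ne0\})$. Since $G_2\in L^2$, we have $V_3\to V_2$ in $L^2$ as $t\to0$. Also $\partial_YG_2^t\to\partial_YG_2$ in $L^2$. This proves the lemma.
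\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
\emph{Upper bound.} Let $G,V\in C_c^\infty(\{Z\ne0\})$ satisfy $\cL G=\partial_YV$, and let $g,v$ be given by Lemma \ref{L:Transfer}. The pair $(f_0+g,w_0+v)$ satisfies \eqref{Eq:Constraint}. For large $\Pe$ it equals $(-y,0)$ in $B$, so the terms of $J$ that involve $k_*$ are bounded. Since $\ell/R\to0$, we have $\widehat{\nabla g}\to\partial_YG\,e_y$ in $L^2$. Propositions \ref{P:Var} and \ref{P:Trial} and Lemma \ref{L:Transfer} therefore give
\[
\limsup_{\Pe\to\infty}\frac{\cE(\Pe)}{\ell R^2}\le\lim_{\Pe\to\infty}\frac{J(f_0+g,w_0+v)}{\ell R^2}=\cJ(F_0+G,W_0+V).
\]
Applying Lemma \ref{L:Density} to $(F_*-F_0,W_*-W_0)$, we conclude that
\begin{equation}\label{Eq:Upper}
\limsup_{\Pe\to\infty}\frac{\cE(\Pe)}{\ell R^2}\le C_* .
\end{equation}

\emph{Lower bound.} By \eqref{Eq:Excess}, Young's inequality and parity,
\begin{equation}\label{Eq:Coercive}
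\cE(\Pe)+C\ge\int_{\R^3\setminus B}\big(|\nabla\theta_o|^2+|\nabla\theta_e|^2\big)+\frac{k_*}2\int_B\big(|\nabla\theta_o|^2+|\nabla\theta_e|^2\big).
\end{equation}
In view of \eqref{Eq:Upper}, $\widehat{\nabla\theta_o}$ and $\widehat{\nabla\theta_e}$ are bounded in $L^2$. Set
\[
F_\Pe=\hat\theta_o/\ell,\qquad W_\Pe=\widehat{\partial_y\theta_e}.
\]
Then $F_\Pe$ is odd in $Y$ and $\partial_YF_\Pe=\widehat{\partial_y\theta_o}$. By \eqref{Eq:Hardy}, any sequence $\Pe\to\infty$ has a subsequence along which
\[
F_\Pe/Y\rightharpoonup F/Y,\qquad \partial_YF_\Pe\rightharpoonup\partial_YF,\qquad W_\Pe\rightharpoonup W\qquad\text{weakly in }L^2 ,
\]
for some $W$ and some $F$ that is odd in $Y$.

We show that $(F,W)\in\cA$. Let $\Phi\in C_c^\infty(\{Z\ne0\})$, and regard it as a function of $\bx$. For large $\Pe$ we have $k=1$ on its support. By \eqref{Eq:Model}, \eqref{Eq:Scales} and \eqref{Eq:L},
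\[
\Pe\,u\cdot\nabla\Phi=\ell^{-2}\big(\cL\Phi+O(R^{-3})\big),\qquad
\nabla\Phi=\ell^{-1}\big(\partial_Y\Phi\,e_y+O(\ell/R)\big),
\]
and the errors vanish outside the support of $\Phi$. The first equation in \eqref{Eq:Split} gives
\[
\Pe\int(y+\theta_o)\,u\cdot\nabla\Phi=\int\nabla\theta_e\cdot\nabla\Phi .
\]
In the rescaled variables this reads $\int(Y+F_\Pe)\cL\Phi=\int W_\Pe\,\partial_Y\Phi+o(1)$. Passing to the limit, we obtain $\cL(Y+F)=\partial_YW$ on $\{Z\ne0\}$.

In the rescaled variables $B$ is contained in $\{\varrho\le1/R\}$. Multiplying by the indicator of its complement therefore does not change the weak limits. By lower semicontinuity, along the subsequence,
\begin{equation}\label{Eq:Lower}
\liminf\frac1{\ell R^2}\int_{\R^3\setminus B}\big[(\partial_y\theta_o)^2+(\partial_y\theta_e)^2\big]\ge\cJ(F,W)\ge C_* .
\end{equation}
The original sequence was arbitrary. Hence \eqref{Eq:Upper}, \eqref{Eq:Coercive} and \eqref{Eq:Lower} show that $\cE(\Pe)/(\ell R^2)\to C_*$. By \eqref{Eq:Scales}, this is the asserted limit.

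\emph{Strong convergence.} The same three inequalities force $\cJ(F,W)=C_*$, so $(F,W)=(F_*,W_*)$. They also show that the integral over $B$ in \eqref{Eq:Coercive}, and the contributions of the $x$ and $z$ derivatives, are $o(\ell R^2)$. Consequently $\cJ(F_\Pe,W_\Pe)\to\cJ(F_*,W_*)$, and the weak convergence of $(\partial_YF_\Pe,W_\Pe)$ is strong. Since $\widehat{\partial_y\theta}=\partial_YF_\Pe+W_\Pe$, the proof is complete.
\end{proof}

\end{document}
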